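\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\term}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Orientation-preserving Young measures without convex integration]{Orientation-preserving Young measures\\ without convex integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

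\begin{abstract}
Koumatos, Rindler and Wiedemann showed that, for $1<p<d$, a gradient $p$-Young measure is generated by maps with almost everywhere positive Jacobian if and only if it is carried by the matrices with nonnegative determinant. We give a short proof that uses no laminates and no iteration. Each member of a generating sequence is perturbed twice, both times by copies of one explicit radial map. The first perturbation makes the Jacobian nonzero almost everywhere and positive outside a small set. The second reverses the orientation on that set. Boundary values and $p$-equiintegrability are preserved, and the domain can be any bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

Young measures record the limiting distribution of the values of an oscillating sequence. Let $\Omega\subset\R^d$ be open and bounded. A \term{$p$-Young measure} is a weakly* measurable family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{d\times d}$ that satisfies condition~(I) below. A bounded sequence $(V_j)\subset\Lrm^p(\Omega;\R^{d\times d})$ \term{generates} $\nu$ if
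\begin{equation}\label{eq:generation}
  \int_\Omega f(x,V_j(x))\dd x\;\to\;\int_\Omega\int f(x,A)\dd\nu_x(A)\dd x
\end{equation}
whenever $f$ is a Carath\'eodory function and $(f(\cdot,V_j))$ is equiintegrable. The sequence is \term{$p$-equiintegrable} if $(\abs{V_j}^p)$ is equiintegrable.

Kinderlehrer and Pedregal~\cite{KP91,KP94} identified the measures generated by gradients as those with the following three properties:
\begin{itemize}
\item[(I)] $\int_\Omega\int\abs{A}^p\dd\nu_x(A)\dd x<\infty$.
\item[(II)] There is $u\in\Wrm^{1,p}(\Omega;\R^d)$, the \term{underlying deformation}, with $\int A\dd\nu_x(A)=\nabla u(x)$ for a.e.\ $x\in\Omega$.
\item[(III)] If $h\colon\R^{d\times d}\to\R$ is quasiconvex and $\abs{h(A)}\le c(1+\abs{A}^p)$, then $h(\nabla u(x))\le\int h\dd\nu_x$ for a.e.\ $x\in\Omega$.
\end{itemize}
Quasiconvexity (see~\cite{Rin18}) will enter only through their theorem.

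In elasticity, deformations are also required to be \term{strictly orientation-preserving}, meaning that their Jacobian is positive almost everywhere. With
\[
  D:=\{\,M\in\R^{d\times d} : \det M\ge0\,\},
\]
the corresponding condition on the measure is:
\begin{itemize}
\item[(IV)] $\supp\nu_x\subset D$ for a.e.\ $x\in\Omega$.
\end{itemize}
Koumatos, Rindler and Wiedemann~\cite[Theorem~1.1]{KRW16} proved that no further condition arises when $p<d$. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Koumatos--Rindler--Wiedemann]\label{thm:main}
Let $\Omega\subset\R^d$ be open and bounded, let $1<p<d$, and let $\nu$ be a $p$-Young measure with underlying deformation $u\in\Wrm^{1,p}(\Omega;\R^d)$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\nu$ is generated by a sequence of gradients $(\nabla u_j)\subset\Lrm^p(\Omega;\R^{d\times d})$ with $\det\nabla u_j>0$ a.e.\ for every $j$.
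\item[(ii)] $\nu$ satisfies (I)--(IV).
\end{itemize}
In this case the sequence in (i) can be taken $p$-equiintegrable and with $u_j-u\in\Wrm^{1,p}_0(\Omega;\R^d)$.
\end{theorem}

The statement in~\cite{KRW16} also assumes $\abs{\partial\Omega}=0$, which we do not need. We derive the theorem from an approximation result in which no Young measures appear.

\begin{theorem}\label{thm:approx}
Let $\Omega\subset\R^d$ be open and bounded and let $1\le p<d$. Suppose that $(v_j)\subset\Wrm^{1,p}(\Omega;\R^d)$, that $(\nabla v_j)$ is $p$-equiintegrable, and that $\dist(\nabla v_j,D)\to0$ in $\Lrm^p(\Omega)$. Then there are $u_j\in v_j+\Wrm^{1,p}_0(\Omega;\R^d)$ such that
\[
  \det\nabla u_j>0\quad\text{a.e.}\qquad\text{and}\qquad\norm{u_j-v_j}_{1,p}\to0 .
\]
\end{theorem}

Applied to a constant sequence, this shows that a map with $\det\nabla v\ge0$ a.e.\ is a strong limit of strictly orientation-preserving maps with the same boundary values, which recovers \cite[Corollary~1.3]{KRW16}.

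The necessity part of Theorem~\ref{thm:main} is standard.

\begin{proof}[Proof of ``(i) $\Rightarrow$ (ii)'' in Theorem~\ref{thm:main}]
Conditions (I) and (II) are part of the hypotheses. Condition (III) follows from the Kinderlehrer--Pedregal Theorem (Theorem~\ref{thm:KP} below), applied on countably many balls whose union is $\Omega$. Taking $f(x,A)=\min\{1,\dist(A,D)\}$ in~\eqref{eq:generation} gives $\int_\Omega\int f\dd\nu_x\dd x=0$. As $D$ is closed, (IV) follows.
\end{proof}

The proof of the converse in~\cite{KRW16} is by convex integration. It constructs a laminate of infinite order on the singular matrices, runs one infinite iteration to reach $\det\ge0$, and runs a second, which calls the first at every step, to reach $\det>0$. The same authors treated closed constraints $J_1\le\det\nabla u_j\le J_2$ by a related scheme in~\cite{KRW15}. Kleiner, M\"uller, Sz\'ekelyhidi and Xie~\cite{KMSX24} developed a general framework for constructions of this type, again based on unbounded laminates and iteration. In the plane, characterizations are also known for quasiregular maps~\cite{AF02} and for bi-Lipschitz homeomorphisms~\cite{BK16}.

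Our argument starts from the map
\[
  y\mapsto(2-\abs{y})\frac{y}{\abs{y}},\qquad 0<\abs{y}<1,
\]
which turns the unit ball inside out. It equals the identity on the unit sphere, has negative Jacobian, and lies in $\Wrm^{1,p}$ for $p<d$. Copies of it turn a negative Jacobian into a positive one in a single step, at a cost comparable to $\int\abs{\nabla v}^p$ over the set being repaired. By equiintegrability this cost is small if the set has small measure. That need not be so at the outset, since $\nu$ may charge the singular matrices. We therefore begin with a cut-off linear perturbation, which moves the gradient into $\{\det>0\}$ except on thin shells. A generic choice of its coefficients keeps the Jacobian nonzero almost everywhere on the shells as well.

The tools are classical. Singular radial maps, and packings of a domain by their rescaled copies, come from the work of Ball on cavitation~\cite{Bal82} and of Ball and Murat~\cite{BM84}. For the related weak approximation by maps with vanishing Jacobian when $p<d$, see~\cite{GMS98,DeP12}. The cut-off linear perturbation is the elementary step in Alberti's Lusin-type theorem for gradients~\cite{Alb91}, and the generic choice is the usual Fubini argument for transversality. A local replacement that improves the area Jacobian outside a thin collar is also used, for maps from $\R^2$ to $\R^3$, by Nair, Padilla-Garza and Picchi Scardaoni~\cite{NPP26}. The contribution here is the way these tools combine to replace the laminates and both iterations. No result of~\cite{KRW15,KRW16} is used.

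Section~\ref{sc:GYM} collects standard facts, and Section~\ref{sc:geometry} describes the two radial maps. The first perturbation is carried out in Section~\ref{sc:almost}. Section~\ref{sc:strict} contains the second and completes the proofs of both theorems. Section~\ref{sc:remarks} comments on the condition $p<d$ and on the scope of the method.

\section{Gradient Young measures}\label{sc:GYM}

Matrices carry the operator norm, and $\dist$ refers to this norm; the theorems do not depend on this choice. We write $\Bb$ for the open unit ball of $\R^d$ and often omit the target space from the notation for function spaces.

By the fundamental theorem on Young measures~\cite{Bal89,Ped97}, an $\Lrm^p$-bounded sequence $(V_j)$ generates $\nu$ if and only if
\begin{equation}\label{eq:test}
  h(V_j)\overset{*}{\rightharpoonup}\Bigl(x\mapsto\int h\dd\nu_x\Bigr)\quad\text{in $\Lrm^\infty(\Omega)$}\qquad\text{for all $h\in\Crm_c^\infty(\R^{d\times d})$.}
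\end{equation}
These $h$ are Lipschitz, so adding to $(V_j)$ a sequence that tends to zero in $\Lrm^p$ does not change the generated measure. It also preserves $p$-equiintegrability.

We use two facts about Sobolev maps, valid for $1\le p<\infty$.

\smallskip
\textit{Smoothing.} Every $v\in\Wrm^{1,p}(\Omega)$ is a $\Wrm^{1,p}$-limit of maps $\tilde v\in\Crm^\infty(\Omega)$ with $\tilde v-v\in\Wrm^{1,p}_0(\Omega)$. This is the Meyers--Serrin construction~\cite{MS64}. There $\tilde v=\sum_i\eta_i*(\chi_iv)$ for a partition of unity $(\chi_i)$ and mollifiers $\eta_i$, and $\tilde v-v$ is an absolutely convergent series of compactly supported Sobolev maps.

\smallskip
\textit{Covering and gluing.} Let $U\subset\Omega$ be open and let a number $\varrho(a)>0$ be given for each $a\in U$. Vitali's covering theorem provides countably many disjoint balls $B_i=B(a_i,r_i)\subset U$ with $r_i\le\varrho(a_i)$ that cover $U$ up to a null set. We call $(B_i)$ a \term{Vitali cover} of $U$ subordinate to $\varrho$. If $\phi_i\in\Wrm^{1,p}_0(B_i)$ are extended by zero and $\sum_i\norm{\nabla\phi_i}_p^p<\infty$, then $\sum_i\phi_i$ converges in $\Wrm^{1,p}_0(\Omega)$, by disjointness and Poincar\'e's inequality.

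\smallskip
Like the original proof, ours relies on the unconstrained characterization. We quote it only on balls, in its usual form with equiintegrability and boundary values; see~\cite{KP94,FMP98}, \cite[Chapter~8]{Ped97} or \cite[Chapters~4 and~7]{Rin18}.

\begin{theorem}[Kinderlehrer--Pedregal]\label{thm:KP}
Let $B\subset\R^d$ be an open ball, let $1<p<\infty$, and let $\nu$ satisfy (I) and (II) on $B$. Then $\nu$ is generated by an $\Lrm^p$-bounded sequence of gradients if and only if (III) holds. In this case it is generated by a $p$-equiintegrable sequence $(\nabla v_j)$ with $v_j\in u+\Wrm^{1,p}_0(B)$.
\end{theorem}

\begin{lemma}\label{lem:KP}
Let $1<p<\infty$ and let $\nu$ satisfy (I)--(III) on a bounded open set $\Omega$. Then $\nu$ is generated by a $p$-equiintegrable sequence $(\nabla v_j)$ with $v_j\in u+\Wrm^{1,p}_0(\Omega)$.
\end{lemma}

\begin{proof}
Take a Vitali cover $(B_i)$ of $\Omega$, and on each $B_i$ take the sequence $(v^i_j)_j$ from Theorem~\ref{thm:KP}. By~\eqref{eq:generation}, after discarding finitely many terms for each $i$,
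\[
  \int_{B_i}\abs{\nabla v_j^i}^p\dd x\le 2^{-i}+\int_{B_i}\int\abs{A}^p\dd\nu_x(A)\dd x\qquad\text{for all $j$.}
\]
The right-hand side is summable in $i$. Hence gluing the maps $v^i_j-u$ gives $v_j\in u+\Wrm^{1,p}_0(\Omega)$ with $v_j=v^i_j$ on $B_i$, and $\sum_{i>n}\int_{B_i}\abs{\nabla v_j}^p\dd x\to0$ as $n\to\infty$, uniformly in $j$. So $p$-equiintegrability and~\eqref{eq:test} pass from finite unions of the balls to $\Omega$.
\end{proof}

\section{Geometry of two radial maps}\label{sc:geometry}

For $y\ne0$ write $r=\abs{y}$ and $e=y/r$. The gradient of a radial map $y\mapsto g(r)e$ is the symmetric matrix
\begin{equation}\label{eq:radial}
  g'(r)\,e\otimes e+\frac{g(r)}{r}\,(I-e\otimes e).
\end{equation}
Its eigenvalues are $g'(r)$, once, and $g(r)/r$, repeated $d-1$ times. We need two such maps on $\Bb$:
\[
  \zeta_k(y):=\min\{r,\,k(1-r)\}\,e\quad(k\ge1),\qquad\qquad\psi(y):=2(1-r)\,e .
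\]
The first is a cut-off of the identity, and $y+\psi(y)$ is the map from the introduction.

\begin{lemma}\label{lem:zeta}
The map $\zeta_k$ is Lipschitz, vanishes on $\partial\Bb$, and is smooth in $\Bb$ off the sphere $r=k/(k+1)$. Moreover:
\begin{itemize}
\item[(i)] Off this sphere, $\nabla\zeta_k$ is invertible and $\abs{\nabla\zeta_k}\le k$.
\item[(ii)] $\nabla\zeta_k=I$ outside a subset of $\Bb$ of measure at most $d\abs{\Bb}/k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r<k/(k+1)$ we have $\zeta_k(y)=y$. In the remaining shell the eigenvalues of $\nabla\zeta_k$ are $-k$ and $k(1-r)/r\in(0,1)$. The shell has measure $\bigl(1-(\tfrac{k}{k+1})^d\bigr)\abs{\Bb}\le d\abs{\Bb}/k$.
\end{proof}

\begin{lemma}\label{lem:psi}
The map $\psi$ has the following properties:
\begin{itemize}
\item[(i)] For $1\le p<d$ we have $\psi\in\Wrm^{1,p}_0(\Bb)$ and $\displaystyle\int_\Bb\abs{\nabla\psi}^p\dd y\le\frac{2^pd}{d-p}\,\abs{\Bb}$.
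\item[(ii)] If $\det A<0$ and $\abs{M-A}<\dist(A,D)$, then $\det(M+A\nabla\psi(y))>0$ for $0<\abs{y}<1$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:radial}, $\nabla\psi$ has eigenvalues $-2$ and $2/r-2$. Thus $\abs{\nabla\psi}\le2/r$, and integrating gives the bound in~(i). The Lipschitz maps $\min\{1,nr\}\psi$ vanish on $\partial\Bb$, agree with $\psi$ for $r\ge1/n$, and have gradients bounded by $4/r$. By dominated convergence they tend to $\psi$ in $\Wrm^{1,p}$, which proves~(i).

The symmetric matrix $G:=I+\nabla\psi(y)$ has the simple eigenvalue $-1$, and its other eigenvalues equal $2/r-1>1$. Hence $\det G<0$ and $\abs{G^{-1}}=1$. Now write
\[
  M+A\nabla\psi(y)=\bigl[A+(M-A)G^{-1}\bigr]\,G .
\]
The matrix in brackets differs from $A$ by less than $\dist(A,D)$, so its determinant is negative. The product therefore has positive determinant.
\end{proof}

Both maps are inserted in the same way. Let $\chi\in\Wrm^{1,p}_0(\Bb;\R^d)$, let $(B_i)$ be a Vitali cover of an open set $U\subset\Omega$, and let $E_i$ be matrices with $\sum_i\abs{E_i}^p\abs{B_i}<\infty$. With $y_i(x):=(x-a_i)/r_i$, define
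\begin{equation}\label{eq:copies}
  \phi(x):=r_iE_i\,\chi(y_i(x))\quad\text{for $x\in B_i$},\qquad\phi(x):=0\quad\text{otherwise.}
\end{equation}
By gluing, $\phi\in\Wrm^{1,p}_0(\Omega;\R^d)$. We have $\nabla\phi=E_i\nabla\chi(y_i)$ a.e.\ in $B_i$ and $\nabla\phi=0$ a.e.\ outside $U$, so that
\begin{equation}\label{eq:cost}
  \norm{\nabla\phi}_p^p\le\Bigl(\frac{1}{\abs{\Bb}}\int_\Bb\abs{\nabla\chi}^p\dd y\Bigr)\sum_i\abs{E_i}^p\abs{B_i}.
\end{equation}

\section{Almost orientation-preserving maps}\label{sc:almost}

The first perturbation removes the zeros of the Jacobian and confines its negative values to a small set.

\begin{proposition}\label{prop:almost}
Let $1\le p<\infty$, $v\in(\Wrm^{1,p}\cap\Crm^1)(\Omega;\R^d)$, $k\ge1$ and $\epsilon>0$. There is $w\in v+\Wrm^{1,p}_0(\Omega)$, of class $\Crm^1$ on an open subset of $\Omega$ of full measure, such that
\begin{itemize}
\item[(i)] $\det\nabla w\ne0$ a.e.,
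\item[(ii)] $\abs{\{\det\nabla w<0\}}\le d\abs{\Omega}/k$,
\item[(iii)] $\abs{\nabla w-\nabla v}\le k\,(\dist(\nabla v,D)+\epsilon)$ a.e.
\end{itemize}
\end{proposition}

\begin{proof}
The set $D$ is the closure of $\{\det>0\}$. Indeed, a singular matrix has a singular value decomposition $P\Sigma Q$ with $\det(PQ)=1$, and $P(\Sigma+tI)Q$ has positive determinant for $t>0$. So for each $a\in\Omega$ there is a matrix $E$ for which
\begin{equation}\label{eq:open}
  \det(\nabla v(x)+E)>0\qquad\text{and}\qquad\abs{E}<\dist(\nabla v(x),D)+\epsilon
\end{equation}
hold at $x=a$. By continuity, \eqref{eq:open} holds for all $x$ in some ball $B(a,\varrho(a))\subset\Omega$ and all $E$ in some nonempty open set $O(a)\subset\R^{d\times d}$. Take a Vitali cover $(B_i)$ of $\Omega$ subordinate to $\varrho$.

Fix $i$ and put $Z(x):=\nabla\zeta_k(y_i(x))$, which is invertible for a.e.\ $x\in B_i$. The singular matrices form a null set in $\R^{d\times d}$, so for each such $x$,
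\[
  \det\bigl(\nabla v(x)+EZ(x)\bigr)=\det\bigl(\nabla v(x)Z(x)^{-1}+E\bigr)\det Z(x)\ne0\qquad\text{for a.e.\ $E$.}
\]
By Fubini's theorem we can choose $E_i\in O(a_i)$ with $\det(\nabla v+E_iZ)\ne0$ a.e.\ in $B_i$.

The second inequality in~\eqref{eq:open} gives $\sum_i\abs{E_i}^p\abs{B_i}\le\int_\Omega(\abs{\nabla v}+\epsilon)^p\dd x<\infty$. Let $w:=v+\phi$, where $\phi$ is given by~\eqref{eq:copies} with $\chi=\zeta_k$. Then $w$ is $\Crm^1$ in each $B_i$ off one sphere, and (i) holds by the choice of the $E_i$. By Lemma~\ref{lem:zeta}(ii), $\nabla w=\nabla v+E_i$ outside a subset of $B_i$ of measure at most $d\abs{B_i}/k$, so the first inequality in~\eqref{eq:open} yields~(ii). The second, together with $\abs{\nabla\zeta_k}\le k$, yields~(iii).
\end{proof}

\section{Strictly orientation-preserving generating sequences}\label{sc:strict}

The second perturbation reverses the orientation wherever it is wrong.

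\begin{proposition}\label{prop:reverse}
Let $1\le p<d$. Let $w\in\Wrm^{1,p}(\Omega;\R^d)$ be of class $\Crm^1$ on an open set $\Omega'\subset\Omega$ of full measure, with $\det\nabla w\ne0$ a.e. Then there is $z\in w+\Wrm^{1,p}_0(\Omega)$ with $\det\nabla z>0$ a.e.\ and
\[
  \norm{\nabla z-\nabla w}_p^p\le\frac{4^pd}{d-p}\int_{\{\det\nabla w<0\}}\abs{\nabla w}^p\dd x .
\]
\end{proposition}

\begin{proof}
The set $U:=\{x\in\Omega' : \det\nabla w(x)<0\}$ is open. By the continuity of $\nabla w$, it has a Vitali cover $(B_i)$ such that the matrices $E_i:=\nabla w(a_i)$ satisfy
\begin{equation}\label{eq:close}
  \abs{\nabla w-E_i}<\tfrac12\dist(E_i,D)\qquad\text{in $B_i$.}
\end{equation}
Since $0\in D$, this implies $\abs{E_i}\le2\abs{\nabla w}$ in $B_i$, and so $\sum_i\abs{E_i}^p\abs{B_i}\le2^p\int_U\abs{\nabla w}^p\dd x$. Let $z:=w+\phi$, where $\phi$ is given by~\eqref{eq:copies} with $\chi=\psi$. The estimate follows from~\eqref{eq:cost} and Lemma~\ref{lem:psi}(i).

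Almost everywhere in $B_i$ we have $\nabla z=\nabla w+E_i\nabla\psi(y_i)$, which has positive determinant by~\eqref{eq:close} and Lemma~\ref{lem:psi}(ii). Almost everywhere outside $U$ we have $\det\nabla z=\det\nabla w>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Replacing $v_j$ by a smooth map in $v_j+\Wrm^{1,p}_0(\Omega)$ at distance less than $1/j$ affects neither the hypotheses nor the conclusion, so we assume $v_j\in\Crm^\infty(\Omega)$. Set
\[
  \delta_j:=\norm{\dist(\nabla v_j,D)+1/j}_p\to0,\qquad k_j:=1+\delta_j^{-1/2}\to\infty .
\]
Proposition~\ref{prop:almost}, with $k=k_j$ and $\epsilon=1/j$, gives maps $w_j$ such that, with $N_j:=\{\det\nabla w_j<0\}$,
\[
  \norm{\nabla w_j-\nabla v_j}_p\le k_j\delta_j\to0\qquad\text{and}\qquad\abs{N_j}\le d\abs{\Omega}/k_j\to0 .
\]
In particular $(\nabla w_j)$ is $p$-equiintegrable. Proposition~\ref{prop:reverse}, applied to $w_j$, now gives $u_j\in v_j+\Wrm^{1,p}_0(\Omega)$ with $\det\nabla u_j>0$ a.e.\ and
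\[
  \norm{\nabla u_j-\nabla w_j}_p^p\le\frac{4^pd}{d-p}\int_{N_j}\abs{\nabla w_j}^p\dd x\to0 .
\]
Hence $\norm{\nabla u_j-\nabla v_j}_p\to0$, and Poincar\'e's inequality gives $\norm{u_j-v_j}_{1,p}\to0$.
\end{proof}

\begin{proof}[Proof of ``(ii) $\Rightarrow$ (i)'' and of the last assertion in Theorem~\ref{thm:main}]
Let $(v_j)$ be the sequence from Lemma~\ref{lem:KP}. Since $\dist(A,D)\le\abs{A}$, we may use $f(x,A)=\dist(A,D)^p$ in~\eqref{eq:generation}, and (IV) gives
\[
  \int_\Omega\dist(\nabla v_j,D)^p\dd x\;\to\;\int_\Omega\int\dist(A,D)^p\dd\nu_x(A)\dd x=0 .
\]
Theorem~\ref{thm:approx} provides $u_j\in u+\Wrm^{1,p}_0(\Omega)$ with $\det\nabla u_j>0$ a.e.\ and $\norm{\nabla u_j-\nabla v_j}_p\to0$. As noted after~\eqref{eq:test}, the sequence $(\nabla u_j)$ is then $p$-equiintegrable and generates $\nu$.
\end{proof}

\section{Remarks on the integrability constraint and the method}\label{sc:remarks}

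\subsection{The role of the exponent}
The assumption $p<d$ is needed only for Lemma~\ref{lem:psi}(i), that is, for the integrability of $\abs{y}^{-p}$ near the origin. As observed in~\cite[Section~7]{KRW16}, it cannot be removed. For $p\ge d$, every $z\in\Wrm^{1,p}_0(\Omega;\R^d)$ satisfies $\int_\Omega\det\nabla z\dd x=0$, so the last assertion of Theorem~\ref{thm:main} fails for $\nu_x=\delta_0$ and $u=0$.

\subsection{Comparison with convex integration}
The maps $u_j$ constructed above are smooth on an open set of full measure, with positive Jacobian there, because each perturbation is smooth in its balls away from one sphere or one point. On the other hand, convex integration gives information beyond Theorem~\ref{thm:main} that we do not recover. This includes the error bound in terms of $\abs{\det\nabla v}^{p/d}$ in~\cite[Proposition~4.1]{KRW16} and the prescribed Jacobians of~\cite{KRW15}. Our argument controls only the sign of the Jacobian, which is all that Theorem~\ref{thm:main} requires.

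\end{document}
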